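# Semi-cyclic holey group divisible designs with arbitrary block size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$ we give explicit necessary conditions for the existence of a semi-cyclic holey group divisible design with block size $k$ and type $(n,m^t)$. We prove that they are sufficient for all but finitely many triples $(n,m,t)$. One of the conditions is new even for $k=3$, and it shows that the published spectrum for block size three includes infinitely many types that do not exist.

## 1. Introduction

Let $k\ge3$, $n,t\ge2$ and $m\ge1$. Put
$$N=mt,\qquad G=\mathbb Z_N,\qquad H=tG,\qquad \lambda=|G\setminus H|=m(t-1),\qquad r=\tbinom k2 .$$
A point $(i,x)\in[n]\times G$ lies in *group* $i$ and *hole* $x \bmod t$. A *clique* is a set of $k$ points in distinct groups and distinct holes.

A *$k$-SCHGDD of type $(n,m^t)$* is a family of cliques, called base blocks, such that for all $i\ne j$ and $g\in G\setminus H$ exactly one base block contains points $(i,x),(j,y)$ with $x-y=g$. For $n=k$ this is a cyclic holey difference matrix, or $(k,mt;m)$-CHDM.

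### Previous results

For $k=3$, Feng, Wang and Chang [1, Theorems 1.6 and 1.7] treated $n=3$, and treated odd $t$ with possible exceptions at $n=6,8$. Feng, Wang and Wei [2] extended this work. Wang, Feng, Pan and Wang [3] then gave a spectrum for all parameters, which is restated in [4, Section 1]. In the notation below, it asserts that a 3-SCHGDD exists exactly when (C1)–(C4) and (C6) hold and $(n,m,t)\ne(5,1,4),(6,1,3)$.

For $k\ge4$ special families are known, such as the $(4,2q;2)$-CHDMs of Yin [5]. The theorem of Lamken and Wilson [7] applies when $m,t$ are fixed and $n\to\infty$. Chee [6] obtains asymptotically optimal packings invariant under semiregular groups. To my knowledge, the spectrum has not been determined up to finitely many cases for any $k\ge 4$.

### The new result

**Theorem 1.** *If a $k$-SCHGDD of type $(n,m^t)$ exists, then:*

- **(C1)** *$n\ge k$ and $t\ge k$;*
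- **(C2)** *$k-1\mid\lambda(n-1)$ and $k(k-1)\mid\lambda n(n-1)$;*
- **(C3)** *if $n=k$, then $\lambda$ is even;*
- **(C4)** *if $k$ and $m$ are odd and $t\equiv2\pmod4$, then $\binom n2$ is even;*
- **(C5)** *if $t=k$, then $k\mid n(n-1)$;*
- **(C6)** *if $n=t=k\equiv3\pmod4$, then $m$ is odd.*

*Conversely, for each $k\ge3$ there is a constant $C(k)$ such that these conditions are sufficient whenever $nmt\ge C(k)$.*

Only one of $n,m,t$ needs to be large. Taking $n=k$ extends [1, Theorem 1.6] to any number of rows.

**Corollary 2.** *Fix $k\ge3$. For all but finitely many $(m,t)$, a $(k,mt;m)$-CHDM exists if and only if $t\ge k$, $m(t-1)$ is even, and $m$ is odd in the case $t=k\equiv3\pmod 4$. In particular, taking $m=1$ and adding a zero column, every sufficiently large cyclic group of odd order has a difference matrix with $k$ rows.*

The constant $C(k)$ is not computed here. Some exceptions do occur, such as $(6,1,3)$ for $k=3$ [1].

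**A correction for $k=3$.** By (C5), there is no 3-SCHGDD of type $(n,m^3)$ with $n\equiv2\pmod3$. The theorems in [1, 2, 3] assert existence for these $n$ whenever $3\mid m$.

The smallest case is type $(5,3^3)$. In each base block, the three differences congruent to $1$ modulo $3$ sum to $0$ in $\mathbb Z_9$. Over the whole design they would sum to $20(1+4+7)\equiv6\pmod9$, which is impossible. The error enters through [1, Construction 3.2], whose map $(x,y)\mapsto y+wtx$ does not preserve differences because of carries. Our proof uses no result from [1, 2, 3].

### Method and tools

Section 3 shows that (C1)–(C6) guarantee a *signed* design. Section 4 converts a signed design into a design when $n$ is fixed and $N$ is large. Section 5 removes the dependence on $n$.

The outline of Section 4 follows the absorption proofs of Keevash [13] and Delcourt and Postle [14], with regularity boosting in the spirit of [15]. Zero-sum absorption in groups was developed by Müyesser and Pokrovskiy [16]. All the absorbers we need are constructed below. We quote five results.

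**(T1)** (Graver–Jurkat [8], Wilson [9].) If $n\ge k$ and (C2) holds, there are integers $y_S$, indexed by the $k$-subsets of $[n]$, with $\sum_{S\ni i,j}y_S=\lambda$ for all $i\neq j$. (For $n\le k+1$, take $y_S$ constant.)

**(T2)** (Wilson [10].) Let $\mathcal K$ be a nonempty set of integers $\ge2$. A pairwise balanced design on $n$ points with block sizes in $\mathcal K$ exists for all large $n$ such that $\gcd_{a\in\mathcal K}(a-1)\mid n-1$ and $\gcd_{a\in\mathcal K}a(a-1)\mid n(n-1)$.

**(T3)** (Lamken–Wilson [7].) Let $\Phi$ be a finite family of loopless digraphs with arcs coloured from a finite set $\mathcal C$, each having at most one arc per ordered pair. Suppose the all-one vector $\mathbf 1$ is a positive rational combination of the colour-count vectors of the members of $\Phi$. Let $n$ be sufficiently large, and suppose that

- $n(n-1)\mathbf 1$ is an integer combination of the colour-count vectors, and
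- $(n-1)\mathbf 1$ is an integer combination of the vectors listing the in- and out-degrees, in each colour, of a vertex of a member of $\Phi$.

Then the digraph $K_n^{\mathcal C}$, which has one arc of each colour on each ordered pair of distinct vertices, decomposes into copies of members of $\Phi$.

**(T4)** (Kahn's form [11] of the Frankl–Rödl–Pippenger theorem.) For all $r$ and $\eta>0$ there is $\delta>0$ with the following property. If a fractional matching $w$ of an $r$-uniform hypergraph puts total weight at most $\delta$ on the edges through any two vertices, then there is a matching of size at least $(1-\eta)\sum_e w(e)$.

**(T5)** (Valiant; see Pippenger [12].) For every $p$ there is a *superconcentrator* with $O(p)$ vertices and arcs. This is an acyclic digraph with disjoint sets of $p$ inputs and $p$ outputs, in which any $j$ inputs are joined to any $j$ outputs by $j$ vertex-disjoint paths.

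## 2. Reformulation and necessity

Let $V=\{(i,j,g):1\le i<j\le n,\ g\in G\setminus H\}$. The *difference* of two points $(i,x),(j,y)$ with $i<j$ is $(i,j,x-y)$. The $r$ differences of a clique form a subset of $V$ called a *tile*. A tile determines its clique up to translation.

A set is *tileable* if it is a disjoint union of tiles. Thus the design exists if and only if $V$ is tileable. We identify sets with their indicator vectors, and write $\Lambda\le\mathbb Z^V$ for the subgroup generated by the tiles.

Pairing $g$ with $N-g$ gives
$$\sum_{0<g<N,\ t\nmid g}g=\lambda N/2. \tag{1}$$

**Proof of necessity.** Condition (C1) is clear. Condition (C2) follows by counting the base blocks that meet one group, and by counting all base blocks.

(C3). If $n=k$, sum the identity $(x_1-x_2)+(x_2-x_3)=x_1-x_3$ over all base blocks. By (1), $\lambda N/2\equiv0\pmod N$.

(C4). Here $N$ is even. A clique with $a$ odd coordinates has $a(k-a)$ odd differences, which is an even number. The set $V$ has $\binom n2N/2$ odd differences, and $N/2$ is odd.

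(C5). If $t=k$, each base block has one point in every hole. Let $y_c$ be its coordinate in hole $c\in\mathbb Z_k$. Its ordered differences congruent to $1$ modulo $k$ are the $y_{c+1}-y_c$, and these sum to zero. Summing over all base blocks gives
$$n(n-1)\left(m+k\tbinom m2\right)\equiv0\pmod{mk}.$$
Since $n(n-1)$ is even, this says that $k\mid n(n-1)$.

(C6). Let $n=t=k=2h+1$, and lift the coordinates of a base block to integers. Define two tournaments on its groups. In the first, $i\to j$ if $i-j$ is congruent modulo $k$ to one of $1,\dots,h$. In the second, $i\to j$ if $x_i-x_j$ is.

Both tournaments are regular, so $x_i-x_j$ sums to zero over the arcs of each. Adding the two sums shows that it sums to zero over their common arcs. Summing over all base blocks gives
$$kh\left(m\tbinom{h+1}2+hk\tbinom m2\right)\equiv0\pmod{mk}.$$
Hence $h(m-1)$ is even. ∎

## 3. Signed designs

**Theorem 3.** *If (C1)–(C6) hold, then $V\in\Lambda$.*

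If $n=t=k=3$, then $N$ is odd and the cliques $\{(1,0),(2,g),(3,2g)\}$, $g\in G\setminus H$, form a design. We exclude this case from now on.

Let $\mathbb T=\mathbb R/\mathbb Z$. Call $\varphi:V\to\mathbb T$ *null* if it sums to zero on every tile. Characters separate the elements of $\mathbb Z^V/\Lambda$, so it suffices to show that every null $\varphi$ has total $\varphi(V)=0$. We often use that $\mathbb T$ is divisible.

Put $\mathbb Z'=\mathbb Z\setminus t\mathbb Z$, and write $f^*(g)=f(-g)$. Regard $\varphi$ as a family of $N$-periodic functions $\varphi_{ij}:\mathbb Z'\to\mathbb T$, $i\neq j$, with $\varphi_{ji}=\varphi_{ij}^*$. For every $k$-set $S\subseteq[n]$ and all integers $x_i$ that are pairwise incongruent modulo $t$,
$$\sum_{\{i,j\}\subseteq S}\varphi_{ij}(x_i-x_j)=0. \tag{2}$$
A function $g\mapsto ag+c$ with $a,c\in\mathbb T$ is called *affine*.

### 3.1 Local identities

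**Lemma 4.** *Let $t\ge4$. Suppose that $\psi:\mathbb Z'\to\mathbb T$ satisfies*
$$\psi(x-y)-\psi(x'-y)-\psi(x-y')+\psi(x'-y')=0$$
*whenever $x,x',y,y'$ are pairwise incongruent modulo $t$. Then $\psi$ is affine.*

*Proof.* Let $d\in\{1,2\}$, and take $y=0$, $y'=-d$. Then $\psi(g+d)-\psi(g)$ has the same value at any two incongruent $g$ where it is defined. It is defined on $t-2\ge2$ residue classes, so it is a constant $a_d$. Since $1,2,3\in\mathbb Z'$, we have $a_2=2a_1$. Consecutive elements of $\mathbb Z'$ differ by $1$ or $2$, so $\psi$ is affine. ∎

Suppose two modifications of a clique affect disjoint sets of points and can be made separately or together. In the alternating sum of the four instances of (2), only pairs with one point from each modification survive. Let $i,i',j,j'$ denote distinct indices, and put $\psi=\varphi_{ij}-\varphi_{i'j}-\varphi_{ij'}+\varphi_{i'j'}$. We obtain four facts, the first three by Lemma 4.

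- **(i)** If $t\ge k+2$, then $\varphi_{ij}$ is affine. The modifications are to change $x_i$ and to change $x_j$.
- **(ii)** If $t\ge k+1$, then $\varphi_{ij}-\varphi_{ij'}$ is affine. Change $x_i$, and swap $x_j$ with $x_{j'}$.
- **(iii)** If $t=k\ge4$, then $\psi$ is affine. Swap $x_i$ with $x_{i'}$, and $x_j$ with $x_{j'}$.
- **(iv)** If $t=k<n$, then $\psi$ is constant. Replace $(i,x)$ by $(i',x)$, and swap $x_j$ with $x_{j'}$. This gives $\psi(g)=\psi(g')$ for all incongruent $g,g'\in\mathbb Z'$.

Next put $b_{ij}(g)=\varphi_{ij}(g+t)-\varphi_{ij}(g)$. The modifications $x_i\mapsto x_i+t$ and $x_j\mapsto x_j-t$ show that $b_{ij}$ is $t$-periodic. Hence $b_{ji}=-b_{ij}^*$. The first modification alone gives
$$\sum_{j\in S\setminus\{i\}}b_{ij}(x_i-x_j)=0 .$$
Swapping $x_j$ with $x_l$ here shows that $b_{ij}-b_{il}$ is constant. If $n>k$, replacing group $j$ by an unused group $l$ gives $b_{ij}=b_{il}$. If $t>k$, moving $x_j$ to an unused hole shows that $b_{ij}$ is constant.

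Since $n\ge3$, any two ordered pairs of distinct indices are connected by changing one entry at a time. Therefore:

- **(v)** All the $b_{ij}$ differ by constants. They are equal if $n>k$, and each is constant if $t>k$.

### 3.2 A normal form

**Lemma 5.** *We can write*
$$\varphi_{ij}(g)=e(g)+f_i(g)+f_j(-g)+a_{ij}g+c_{ij},$$
*where $e$ is even, each $f_i$ is $t$-periodic, $a_{ji}=-a_{ij}$ and $c_{ji}=c_{ij}$. Moreover, all $f_i=0$ if $t>k$, and all $a_{ij}=0$ if $t=k<n$.*

*Proof.* Let $\mathcal A$ be the group of constant functions if $t=k<n$, and of affine functions otherwise. If $t>k$, then (ii) and symmetry show that all $\varphi_{ij}$ are congruent modulo $\mathcal A$ to one function $e$. In this case take $f_i=0$.

Suppose $t=k$, so that $n\ge4$. By (iii) or (iv), the class $\delta_{ii'}$ of $\varphi_{ij}-\varphi_{i'j}$ modulo $\mathcal A$ does not depend on $j$. Using a fourth index $j$ gives $\delta_{ii'}+\delta_{i'i''}=\delta_{ii''}$. Put $f_1=0$, and for $i\ne1$ put $f_i=\varphi_{ij}-\varphi_{1j}$ for some $j\notin\{1,i\}$. By (v), $f_i$ is $t$-periodic if $n>k$. If $n=k$, we make it so by subtracting a linear function.

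The class of $e_{ij}=\varphi_{ij}-f_i-f_j^*$ does not depend on $i$. Since $e_{ij}^*=e_{ji}$, it does not depend on $j$ either. Let $e$ represent it.

In both cases we now have the displayed formula, and $e-e^*\in\mathcal A$. After moving a linear function from $e$ into the terms $a_{ij}g$ if necessary, $e-e^*$ is a constant $\gamma$. Replacing $g$ by $-g$ gives $2\gamma=0$.

Take a clique with coordinates $z_1,z_2,z_3$ in groups $1,2,3$. Permute these coordinates in all six ways, and add the equations (2) with the signs of the permutations. Terms involving at most one of the three groups cancel. With $\omega=\varphi_{12}+\varphi_{23}+\varphi_{31}$, what remains is the sum of $\omega(g)-\omega(-g)$ over $g=z_1-z_2,\ z_2-z_3,\ z_3-z_1$. But
$$\omega(g)-\omega(-g)=3\gamma+2(a_{12}+a_{23}+a_{31})g .$$
Hence $9\gamma=0$, so $\gamma=0$ and $e$ is even. The symmetries of $a$ and $c$ follow from $\varphi_{ji}=\varphi_{ij}^*$. ∎

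For a $k$-set $S$ and $i\in S$, write $c(S)=\sum_{\{i,j\}\subseteq S}c_{ij}$ and $\xi_i=\sum_{j\in S\setminus\{i\}}a_{ij}$.

### 3.3 The case $t>k$

We first reduce to affine $\varphi_{ij}$. By (i), only $t=k+1$ needs attention.

By (v), $e(g+t)-e(g)$ is a constant $b$, and evenness gives $2b=0$. If $t$ is even, then $b=e(t/2)-e(-t/2)=0$. If $t$ is odd, move the even function $bg$ from $e$ into the linear terms. So we may assume that $e$ is $t$-periodic.

Put $\sigma=\sum_{0<d<t/2}e(d)$ for odd $t$, and $\sigma=\sum_{0<d<t}e(d)$ for even $t$. A clique misses exactly one hole. Hence $e$ contributes $(t-2)\sigma$, respectively $\frac{t-2}2\sigma$, to every tile. It contributes $2m\binom n2\sigma$, respectively $m\binom n2\sigma$, to $\varphi(V)$. Replacing $e$ by a constant with the same $\sigma$ changes none of these sums.

We may therefore assume that $\varphi_{ij}(g)=a_{ij}g+c_{ij}$, where $Na_{ij}=0$. Equation (2) becomes $\sum_i\xi_ix_i+c(S)=0$. Since $t>k$, in a suitable clique we can increase $x_i$ alone by $1$. Thus $\xi_i=0$ and $c(S)=0$ for all $S$ and $i\in S$. By (T1), $\lambda\sum_{i<j}c_{ij}=0$. So (1) gives
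$$\varphi(V)=\frac{\lambda N}2\sum_{i<j}a_{ij}.$$

This vanishes if $\lambda$ is even. Otherwise $m$ is odd, $t$ is even, and $n>k$ by (C3). Exchanging $j\in S$ for $l\notin S$ in the equation $\xi_i=0$ gives $a_{ij}=a_{il}$. By antisymmetry, all $a_{ij}$ equal one element $a$, and $2a=(k-1)a=0$. If $a\ne0$, then $k$ is odd, and (C4) shows that $\binom n2N/2$ is even. Hence $\varphi(V)=0$.

### 3.4 The case $t=k$

Put $F_i=\sum_{d=1}^{k-1}f_i(d)$. The functions $f_i$ contribute $\sum_{i\in S}F_i$ to (2), and $m(n-1)\sum_iF_i$ to $\varphi(V)$. We may replace each $f_i$ by a constant with the same $F_i$, and so assume
$$\varphi_{ij}(g)=e(g)+a_{ij}g+c_{ij}.$$

The function $b(g)=e(g+k)-e(g)$ is $k$-periodic and odd. If $k$ is even, then $b(k/2)=b(-k/2)=0$. Since $\varphi_{ij}$ is $N$-periodic,
$$mb(g)=-Na_{ij}=:\epsilon\qquad\text{for all }g,i,j .$$
Thus $2\epsilon=0$, and $\epsilon=0$ if $n>k$ or $k$ is even.

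All $\xi_i$ equal one element $\xi$ with $k\xi=0$. For $n>k$ they are zero. For $n=k$, swap two coordinates that differ by $1$ in (2), and use $\sum_i\xi_i=0$. It follows that $mr\xi=0$, because (C3) makes $m$ even when $n=k$ is even.

Taking the coordinates $0,\dots,k-1$ in (2) gives
$$\sum_{d=1}^{k-1}(k-d)e(d)+r\xi+c(S)=0. \tag{3}$$
So $c(S)$ is independent of $S$. By moving a constant from the $c_{ij}$ into $e$, we may assume $c(S)=0$. Then $\lambda\sum_{i<j}c_{ij}=0$ by (T1).

Let $h=\lfloor(k-1)/2\rfloor$ and $E=k\sum_{d=1}^he(d)+\frac k2e(k/2)$. Here and below, terms in $e(k/2)$ are omitted for odd $k$. We have $e(k-d)=e(d)-b(d)$, so multiplying (3) by $m$ gives
$$mE=\tbinom{h+1}2\epsilon .$$
Since $\sum_{d=1}^{k-1}b(d)=0$, we also have
$$\sum_{0<g<N,\ k\nmid g}e(g)=m\sum_{d=1}^{k-1}e(d)=m\Big(2\sum_{d=1}^he(d)+e(k/2)\Big)-h\epsilon .$$
By (C5), $n(n-1)/k$ is an integer. Therefore
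$$\varphi(V)=\frac{n(n-1)}k\,mE-\binom n2h\epsilon+\frac{\lambda N}2\sum_{i<j}a_{ij}.$$

If $n>k$, all three terms vanish. If $n=k$, then $\lambda$ is even and
$$\varphi(V)=(k-1)\tbinom{h+1}2\epsilon+r(h+\lambda/2)\epsilon .$$
For even $k$ this is zero because $\epsilon=0$. For odd $k$ it equals $kh^2(m+1)\epsilon$, which is zero by (C6). This proves Theorem 3. ∎

## 4. From signed designs to designs

**Theorem 6.** *For $n\ge k\ge3$ there is $N_0(n,k)$ such that $V$ is tileable whenever $t\ge k$, $N\ge N_0$ and $V\in\Lambda$.*

In this section $N$ is large. Constants, and the word "bounded", depend only on $n$ and $k$, and on a parameter $s$ where one is present.

Every $v\in V$ lies in exactly
$$D=\tbinom{n-2}{k-2}(t-2)(t-3)\cdots(t-k+1)\,m^{k-2}=\Theta(N^{k-2})$$
tiles. Two distinct elements lie in $O(N^{k-3})$ common tiles. A greedy choice therefore gives $\Omega(N)$ tiles through $v$ that pairwise meet only in $v$.

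### 4.1 Types and short signed sums

Fix a large constant $t_0=t_0(n,k)\ge 2r+k$. Put $u=t$ if $t\le t_0$, and $u=1$ otherwise. Let $K=uG$, so that $|K|\ge N/t_0$.

The *type* of $(i,j,g)\in V$ is $(i,j,g\bmod u)$. The *type* of a clique consists of its set $S$ of groups and its coordinate vector modulo $u$. There are boundedly many types of each kind, and we consider only those that occur. If $u=t$, the cliques of one type form a coset of $K^S$. If $u=1$, they form all but at most a fraction $r/t<1/2$ of $G^S$.

For a vector $f$ indexed by $V$, its *count* at a type is the sum of its entries of that type. For integral $f$, its *moment* at a type is $\sum f(i,j,g)g\in G$, summed over that type. Let $M$ be the matrix whose columns are the count vectors of tiles, with one column for each clique type. It depends only on $n,k,u$.

**Lemma 7.**

*(a) If all counts and moments of $f\in\mathbb Z^V$ vanish, then $f$ is a signed sum of $O(\|f\|_1)$ tiles.*

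*(b) Every $f\in\Lambda$ with $\|f\|_1\le s$ is a signed sum of boundedly many tiles.*

*Proof.* (a) We may assume that $f$ is supported on one type, with groups $i<j$. Then $f$ is the difference of two multisets $\{g_1,\dots,g_p\}$ and $\{g'_1,\dots,g'_p\}$ with equal sums. If $p\le1$, then $f=0$.

If $p=2$, write $g_1=x-y$, $g_2=x'-y'$, $g_1'=x'-y$ and $g_2'=x-y'$. The elements $x,x',y,y'$ occupy two holes if $u=t$, and at most four otherwise. So the same $k-2$ further points complete all four pairs to cliques. The alternating sum of their tiles is $f$.

If $p\ge3$, choose $z\equiv g_1\pmod u$ so that $z$, $z_1=g_1+g_2-z$ and $z_2=z+g_3-g_1'$ all lie outside $H$. This is automatic if $u=t$, and excludes at most three cosets of $H$ otherwise. Two uses of the case $p=2$ change $g_1,g_2,g_3$ into $z,z_1,g_3$ and then into $g_1',z_1,z_2$. Cancel $g_1'$ and use induction.

(b) Write $f$ as a signed sum of tiles, and choose a clique for each. For a clique type $\pi$ with group set $S$, let $y_\pi$ be the signed number of these cliques of type $\pi$. Let $X_\pi\in G^S$ be the signed sum of their coordinate vectors. The count vector of $f$ is $My$, and the $X_\pi$ determine its moments.

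There are boundedly many possibilities for $(u,\ My,\ y\bmod u)$. Hence there is a bounded integer vector $y'$ with $My'=My$ and $y'\equiv y\pmod u$.

Fix a clique $x_\pi$ of type $\pi$. Then $X_\pi-y'_\pi x_\pi\in K^S$. By the description of the cliques of one type, every element of $K^S$ is a difference of two cliques of type $\pi$. So a bounded signed sum of cliques has the data $(y'_\pi,X_\pi)_\pi$. Subtract its tiles from $f$ and apply (a). ∎

### 4.2 Absorbing a bounded set

We say that certain sets can be found *freely* if there is a constant $c>0$ such that, for every $F\subseteq V$ with $|F|\le cN$, they can be chosen of bounded size, pairwise disjoint, and disjoint from $F$. In successive choices we always put the sets already under consideration into $F$.

**Lemma 8.** *Let $\Gamma$ be a graph of size bounded in terms of $k$. Suppose that some vertices, called roots, have been placed at distinct points. Suppose also that each vertex has a root as its "model", that roots are their own models, and that models of adjacent vertices lie in different groups and different holes.*

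*If $|F|\le cN$ for a small constant $c$, then each remaining vertex can be placed in the group of its model so that the "new" edges, meaning those not joining two roots, have distinct differences in $V\setminus F$.*

*Proof.* Place each non-root at its model shifted by an independent uniform element of $K$. The difference of a new edge is then uniform on a coset of $K$. It lies in $H$ with probability $0$ if $u=t$, and with probability less than $1/t_0$ otherwise. It belongs to $F$ with probability at most $|F|/|K|$.

Consider two new edges between the same two groups. If one has a non-root end that is not on the other, their differences agree with probability at most $1/|K|$. Otherwise they share a non-root and have distinct root ends, so their differences are unequal.

The total failure probability is $O_k\big(1/t_0+(|F|+1)/|K|\big)$. This is less than $1$ when $t_0$ is large and $c$ is small. ∎

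**Lemma 9.**

*(a) For a tile $B$, we can freely find sets $W$ and $T_v$ $(v\in B)$ such that each $T_v\sqcup\{v\}$ is a tile, and both $W$ and $W\cup\bigcup_vT_v$ are tileable.*

*(b) If $T\sqcup\{v\}$ and $T'\sqcup\{v\}$ are tiles and $T\cap T'=\emptyset$, we can freely find $W$ such that $W\cup T$ and $W\cup T'$ are tileable.*

*Proof.* Let $q$ be the least prime with $q\ge k$.

(a) Let $\Gamma$ be the complete $k$-partite graph with parts $\{a\}\times\mathbb F_q$, $1\le a\le k$. Place the roots $(a,0)$ on a clique for $B$, and let each root be the model for its part. Apply Lemma 8.

The graphs of the polynomials of degree at most one decompose $\Gamma$ into copies of $K_k$, one of which is the root clique. So the set of new differences is tileable.

The monic quadratics give a second decomposition. The root edge between parts $a$ and $a'$, with difference $v$ say, lies in the copy given by $(x-a)(x-a')$. That copy contains no other root. Let $T_v$ consist of its new differences. Let $W$ be the union of the tiles of the remaining quadratics.

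(b) Choose lines $\ell_1,\dots,\ell_k$ with distinct directions in $\mathbb F_q^3$ as follows. The lines $\ell_3,\dots,\ell_k$ pass through $0$ and lie in a plane $\Pi$. The line $\ell_1$ lies in $\Pi$ and misses $0$. The line $\ell_2$ passes through $0$ and is not in $\Pi$. Every two of these lines meet, except $\ell_1$ and $\ell_2$.

Let $P_a$ be the parallel class of $\ell_a$. Let $J$ be the graph on $\bigcup_aP_a$ joining lines in different classes that meet, but with no edges between $P_1$ and $P_2$. Let $E_0\subseteq P_1\times P_2$ be the set of meeting pairs, and let $E_1$ be the set of translates of $(\ell_1,\ell_2)$. Then $E_0\cap E_1=\emptyset$.

The $k$-tuples of lines through the points of $\mathbb F_q^3$ decompose $J\cup E_0$ into copies of $K_k$. The translates of $(\ell_1,\dots,\ell_k)$ decompose $J\cup E_1$. Indeed, for $a\ne b$, translations act freely on $P_a\times P_b$ and transitively on its meeting pairs.

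Take a second copy $J'$ of $J$ that shares exactly the vertices in $P_1\cup P_2$, and put $\Gamma=J\cup J'\cup E_0\cup E_1$. The roots are the lines through $0$ in both copies. They induce two cliques $C\subseteq J\cup E_0$ and $C'\subseteq J'\cup E_0$ with one common edge.

Place $C$ and $C'$ on cliques for $T\sqcup\{v\}$ and $T'\sqcup\{v\}$, translated to share the pair with difference $v$. The root points are distinct because $T\cap T'=\emptyset$. Let each root be the model for its part, apply Lemma 8, and let $W$ be the set of new differences.

The decomposition of $\Gamma=(J\cup E_0)\cup(J'\cup E_1)$ contains $C$, and deleting $C$ leaves a tiling of $W\cup T'$. Symmetrically, $W\cup T$ is tileable. ∎

**Lemma 10.** *If $X\subseteq V$, $X\in\Lambda$ and $|X|\le s$, we can freely find $W$ such that $W$ and $W\cup X$ are tileable.*

*Proof.* By Lemma 7(b), $X+\sum_{B\in\mathcal M}B=\sum_{B\in\mathcal P}B$ for bounded indexed families $\mathcal M,\mathcal P$ of tiles. Apply Lemma 9(a) to each member, obtaining disjoint sets $W_B$ and $T_{B,v}$. Call $T_{B,v}$ positive or negative according as $B$ belongs to $\mathcal P$ or $\mathcal M$.

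Pair each negative set with a different positive set having the same $v$. This leaves exactly one unpaired positive set for each $v\in X$, and no others. Apply Lemma 9(b) to each pair, and call the resulting set its *connector*. Let $W$ be the union of all sets chosen.

To tile $W$, tile each $W_B$, $B\in\mathcal P$, together with its sets $T_{B,v}$. Tile each $W_B$, $B\in\mathcal M$, alone. Tile each connector with its negative set.

To tile $W\cup X$, tile each $W_B$, $B\in\mathcal M$, together with its sets $T_{B,v}$. Tile each $W_B$, $B\in\mathcal P$, alone. Tile each connector with its positive set. Each unpaired set forms a tile with its element of $X$. ∎

### 4.3 One absorber for all subsets

**Proposition 11.** *There is a constant $c>0$ such that every $R\subseteq V$ with $|R|\le cN$ has a set $A\subseteq V\setminus R$ with the following properties: $|A|=O(|R|+N^{4/5})$, and $A\cup L$ is tileable for every $L\subseteq R$ with $L\in\Lambda$.*

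*Proof.* Let $Q=\mathbb Z^V/\Lambda$, and write $[v]$ for the class of $v\in V$. Let $Q_0$ be the image in $Q$ of the vectors with all counts zero.

For a type $\tau$ and $h\in K$, choose $v=(i,j,g)$ and $v'=(i,j,g+h)$ of type $\tau$, and put $\eta_\tau(h)=[v']-[v]$. By Lemma 7(a), $\eta_\tau$ is a well-defined homomorphism, and $Q_0=\sum_\tau\eta_\tau(K)$. Hence $Q_0$ is a direct sum of boundedly many cyclic groups of order at most $N$. Each element of $Q_0$ is the class of a vector of bounded $\ell_1$-norm.

We first solve an abstract problem. Let $I$ be a set of *nodes* labelled by elements of $Q$. A *scheme* for $I$ consists of a set $Y$ of further labelled nodes and a family of zero-sum subsets of $I\cup Y$, called *rules*. We require that $L\cup Y$ be a disjoint union of rules for every zero-sum $L\subseteq I$. The *size* of the scheme is $|Y|$ plus the number of rules.

Label each $v\in R$ by $[v]$. We construct a scheme for $R$ of size $O(|R|+N^{4/5})$. Its rules will have bounded size, and each label will lie in $Q_0$ or have the form $\pm[v]$. A *pair $z$ with label $q$* means two new nodes $z^+,z^-$ labelled $q,-q$, together with the rule $\{z^+,z^-\}$.

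*Step 1: reduction to labels in $Q_0$.* Let $\mathcal G$ be the set of coordinatewise minimal nonzero nonnegative vectors in the integer column span of $M$. By Dickson's lemma it is finite, and it depends only on $n,k,u$. Every nonnegative vector in that span is a sum of members of $\mathcal G$.

Fix an element $v_\tau$ of each type. For $\gamma\in\mathcal G$, the class $q_\gamma=\sum_\tau\gamma_\tau[v_\tau]$ lies in $Q_0$, because $\gamma$ is the count vector of a signed sum of tiles. For each $\gamma$ create $|R|$ *boxes*, each having $\gamma_\tau$ *slots* of type $\tau$ for every $\tau$.

For each $\tau$, take by (T5) a superconcentrator of size $O(|R|)$. Assign distinct inputs $a_v$ to the elements $v\in R$ of type $\tau$, and distinct outputs to the slots of type $\tau$. Introduce:

- for each vertex $z$ of this superconcentrator, a pair $z$ with label $[v_\tau]$;
- for each arc $z\to z'$, the rule $\{z^+,z'^-\}$;
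- for each $v\in R$ of type $\tau$, a pair $o_v$ with label $[v]-[v_\tau]$, and the rule $\{v,a_v^-,o_v^-\}$.

For each box belonging to $\gamma$, also introduce a pair $o$ with label $q_\gamma$, and the rule consisting of $o^-$ and the nodes $z^+$ of the outputs assigned to its slots. Let $I_0$ consist of all the nodes $o_v^+$ and $o^+$. Their labels lie in $Q_0$.

Let $L\subseteq R$ be zero-sum. Its count vector is a sum of at most $|R|$ members of $\mathcal G$. Choose corresponding boxes, and join the inputs of $L$ to the slots of these boxes by disjoint paths. Use the rules of the elements of $L$, of the arcs on the paths, of the chosen boxes, and of all untouched pairs.

These rules partition $L$ together with all the new nodes, apart from a subset of $I_0$. That subset is zero-sum, since $L$, all pairs and all rules are. So it suffices to find a scheme for $I_0$. This step costs $O(|R|)$.

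*Step 2: compression.* Let $J$ be a bounded set of the nodes for which we seek a scheme. Suppose every subset sum of its labels is a subset sum of a bounded list $q_1,\dots,q_l$. Then we may replace $J$ by nodes with these labels, at bounded cost.

To see this, introduce pairs $o_1,\dots,o_l$ with these labels. For each $J_1\subseteq J$, choose a sublist with the same sum, and add the rule consisting of $J_1$ and the nodes $o_i^-$ of that sublist. This rule and the other pair rules leave uncovered just the nodes $o_i^+$ of the sublist. Those nodes are handled by a scheme for the set in which $J$ is replaced by $o_1^+,\dots,o_l^+$.

First use this operation to split each label into its components in the cyclic summands of $Q_0$. The summands can then be treated separately. So assume that we have $O(|R|)$ nodes with labels in $\mathbb Z_P$, where $P\le N$.

Let $b=\lceil N^{1/5}\rceil$. A *digit* is an integer $db^j<P$ with $0\le d<b$ and $0\le j\le4$. Every residue is a sum of five digits, so replace each node by five nodes labelled by digits.

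Whenever $31$ nodes carry the same digit $x$, replace them by the $25$ digits of the residues $x,2x,4x,8x,16x$. This is allowed, since each of $0,x,\dots,31x$ is a subset sum of those digits. Each replacement reduces the number of nodes.

At total cost $O(|R|)$, we reach nodes $z_1,\dots,z_p$ with $p\le150b$. Let $x_1,\dots,x_p$ be their digits, ordered by increasing exponent $j$.

*Step 3: the remaining nodes.* For $0\le i\le p$, let $\Sigma_i\subseteq\mathbb Z_P$ be the set of partial sums $\sum_{l\in L,\,l\le i}x_l$ of zero-sum index sets $L$. Then $\Sigma_0=\Sigma_p=\{0\}$.

As an integer, the full sum over $L$ is one of at most $p+1$ multiples of $P$. If $x_i$ has exponent $j$, the partial sum lies in $[0,pb^{j+1}]$ and is congruent to the full sum modulo $b^j$. Hence
$$|\Sigma_i|\le(p+1)(pb+1)=O(b^3).$$

For each $\sigma\in\Sigma_i$, introduce a pair $y_{i,\sigma}$ with label $\sigma$. Add the following rules whenever their nodes exist:
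$$\{y_{0,0}^-\},\qquad\{y_{p,0}^+\},\qquad\{y^+_{i-1,\sigma},\,y^-_{i,\sigma}\},\qquad\{y^+_{i-1,\sigma},\,z_i,\,y^-_{i,\sigma+x_i}\}.$$
Given a zero-sum set, use the rules along its sequence of partial sums, and the pair rules elsewhere. This is a scheme of size $O(b^4)=O(N^{4/5})$.

*Step 4: realisation in $V$.* For any $v\in V$ we can freely find $T$ such that $T\sqcup\{v\}$ is a tile. Its class is $-[v]$. Doing the same for each element of $T$ and taking the union gives a set of class $[v]$. So each label in our scheme is the class of a set that can be found freely.

Represent the nodes of $Y$ by such sets, and each $v\in R$ by $\{v\}$. Each rule $E$ becomes a bounded set $X_E\in\Lambda$. Apply Lemma 10 to obtain a set $W_E$ for it. All these sets can be chosen disjoint from each other and from $R$, because only $O(|R|+N^{4/5})$ elements are ever forbidden and $c$ is small.

Let $A$ be the union of the sets representing $Y$ and the sets $W_E$. Given $L\subseteq R$ with $L\in\Lambda$, partition $L\cup Y$ into rules. Tile $W_E\cup X_E$ for each rule used, and $W_E$ for every other rule. This tiles $A\cup L$. ∎

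### 4.4 Tiling almost everything

**Lemma 12.** *There is a constant $\varepsilon>0$ with the following property. If $Z$ is tileable and $|Z|\le\varepsilon N$, then $U=V\setminus Z$ has a tileable subset omitting only $o(N)$ elements.*

*Proof.* Norms in this proof are maximum norms. For a real weighting $w$ of the tiles, put $\partial w=\sum_Bw(B)B$. Let $\Lambda_{\mathbb R}$ be the real span of the tiles. We claim that every $f\in\Lambda_{\mathbb R}$ has a weighting $w$ with
$$\|w\|=O(\|f\|/D),\qquad\|f-\partial w\|\le\|f\|/4. \tag{4}$$

Assume $\|f\|=1$. The count vector of $f$ equals $My$ for a real vector $y$ with $\|y\|=O(N)$. Spread the weight $y_\pi$ evenly over the $\Theta(N^k)$ cliques of type $\pi$. Each tile comes from $N$ cliques, so this gives a weighting $w'$ with $\|w'\|=O(1/D)$. The vector $f'=f-\partial w'$ is bounded and has all counts zero.

Put $w''(B)=D^{-1}\sum_{v\in B}f'(v)$. Then $\partial w''(v)-f'(v)$ is the expectation of $\sum_{v'\in B\setminus\{v\}}f'(v')$, where $B$ is the tile of a uniformly random clique having $v$ as a difference. Condition on the type of this clique. Each of its other differences involves a point outside the pair giving $v$.

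If $u=t$, each such difference is therefore uniform on its type, and the expectation is zero. If $u=1$, each is within total variation distance $r/t$ of uniform on $G$, and the expectation is $O(1/t)$. When $u=1$, none of the constants depends on $t_0$. So for large $t_0$ the weighting $w'+w''$ satisfies (4).

Let $w^U$ denote $w$ with all tiles meeting $Z$ given weight zero. Each $v\in U$ lies in $O(\varepsilon D)$ such tiles. Let $w_0$ be the constant weighting $1/D$. Then $V=\partial w_0$, so $U\in\Lambda_{\mathbb R}$. The vector $f_1=U-\partial w_0^U$ lies in $\Lambda_{\mathbb R}$, is supported on $U$, and has norm $O(\varepsilon)$.

Given $f_j$, choose $w_j$ by (4) and put $f_{j+1}=f_j-\partial w_j^U$. This vector also lies in $\Lambda_{\mathbb R}$ and is supported on $U$, and
$$\|f_{j+1}\|\le\big(\tfrac14+O(\varepsilon)\big)\|f_j\|\le\tfrac12\|f_j\|.$$
Hence $w=\sum_{j\ge0}w_j^U$ satisfies $\partial w=U$. It gives every tile inside $U$ the positive weight $(1+O(\varepsilon))/D$. The tiles through any two elements have total weight $O(1/N)$, so (T4) applies. ∎

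### 4.5 Proof of Theorem 6

Let $\rho>0$ be a small constant. Form $R_0$ by choosing each element of $V$ independently with probability $\rho$. Each $v$ lies in $\Omega(N)$ tiles that are otherwise disjoint. By Chernoff's inequality, there are a constant $\delta=\delta(\rho)>0$ and a choice of $R_0$ such that

- $|R_0|=O(\rho N)$, and
- every $v\in V$ has at least $\delta N$ pairwise disjoint sets $T\subseteq R_0$ for which $T\sqcup\{v\}$ is a tile.

Greedily extend $R_0$ to a tileable set $R$ with $|R|\le r|R_0|$. Take $A$ from Proposition 11. The case $L=\emptyset$ shows that $A$ is tileable. For small $\rho$, Lemma 12 applies with $Z=A\cup R$, and tiles all but $o(N)$ elements of $V\setminus Z$.

Cover the leftover elements one at a time by tiles $T\sqcup\{v\}$ with $T\subseteq R_0$ unused. This is possible because only $o(N)$ elements of $R_0$ are ever used.

Let $L$ be the unused part of $R$. Then $V\setminus L$ is the disjoint union of $A$ and the tiles chosen so far. Since $V\in\Lambda$ and $A\in\Lambda$, we have $L\in\Lambda$. Hence $A\cup L$ is tileable, which completes a tiling of $V$. ∎

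## 5. Proof of Theorem 1

Necessity was proved in Section 2. Fix $k$. For $t\ge k$, let $\mathcal N(m,t)$ be the set of $n$ satisfying (C1)–(C6). It depends only on $m$ and $t$ modulo $4k(k-1)$, and on whether $t=k$. So only finitely many sets $\mathcal N$ occur.

**Large $mt$.** Each $\mathcal N$ has a finite subset $\mathcal N_0$ such that every $n\in\mathcal N$ is the order of a pairwise balanced design with block sizes in $\mathcal N_0$. To see this, choose a finite subset having the same two greatest common divisors as $\mathcal N$ in (T2). Then add the finitely many $n\in\mathcal N$ not covered by (T2), for which a single block will do.

Let $N_1$ be the maximum of $N_0(n,k)$ over all $n$ in all the sets $\mathcal N_0$. Suppose $mt\ge N_1$ and $n\in\mathcal N(m,t)$, and take such a pairwise balanced design on $[n]$. For each of its blocks $S$, Theorems 3 and 6 give a $k$-SCHGDD of type $(|S|,m^t)$ on $S\times G$. Their union is a design of type $(n,m^t)$.

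**Bounded $mt$.** Fix one of the finitely many pairs $(m,t)$ with $t\ge k$ and $mt<N_1$. Let $\mathcal C$ contain one element from each set $\{g,-g\}\subseteq G\setminus H$.

Associate with $(i,j,g)\in V$ the arc $i\to j$ of colour $g$ if $g\in\mathcal C$, and the arc $j\to i$ of colour $-g$ if $-g\in\mathcal C$. This gives two opposite arcs when $g=-g$, and one arc otherwise. It partitions the arcs of $K_n^{\mathcal C}$. Tiles correspond exactly to copies of the members of a finite family $\Phi$ of coloured digraphs on $k$ vertices. This family is independent of $n$, and each member has at most one arc per ordered pair.

The sum of all tiles for $n=k$ covers all arcs equally often, which gives the positivity hypothesis of (T3). If $n\in\mathcal N(m,t)$, Theorem 3 writes $K_n^{\mathcal C}$ as a signed sum of copies of members of $\Phi$. Counting arcs by colour, in total and at one vertex, gives the two integrality hypotheses. By (T3), the design exists for all large $n\in\mathcal N(m,t)$.

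Only finitely many triples $(n,m,t)$ remain, and this proves Theorem 1. ∎
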